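\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Sparse Borel Graphs Attaining the Conley--Miller Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A locally finite Borel graph with chromatic number $k$ has a Baire measurable $(2k-1)$-coloring, and Weilacher found a $3(k-1)^2$-regular graph which needs this many colors. We ask how sparse such a graph can be. We construct two ended examples of arbitrarily large girth in which every finite subgraph has a vertex of degree at most $2k-2$. This is asymptotically optimal for triangle-free graphs, and optimal within a factor of two for all graphs. We also lower the maximum degree to $(k-1)(2k-1)$, and show that maximum degree $O_\varepsilon(k)$ can force $(2-\varepsilon)k$ colors. The resulting tradeoff between degree and colors is optimal up to logarithmic factors for graphs whose ends can be separated by polynomially many vertices.
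\end{abstract}

\section{Introduction}\label{sec:intro}

All colorings in this paper are proper, and a \textit{$q$-coloring} takes values in $[q]=\{1,\dots,q\}$ or in another set of size $q$. For a Borel graph $G$ on a Polish space, $\chi(G)$, $\chi_{BM}(G)$ and $\chi_B(G)$ denote the least number of colors in an arbitrary, a Baire measurable, and a Borel coloring, respectively. See \cite{KM} for background. We write $G\res K$ for the subgraph induced on $K$. The \textit{girth} of $G$ is the length of its shortest cycle.

Suppose $G$ is locally finite. A finite set \textit{divides} a connected component if deleting it leaves exactly two infinite components. We call $G$ \textit{two ended} if every component has a dividing set and no finite set cuts a component into three or more infinite parts. Such a graph has \textit{width at most $w$} if every component has a dividing set of size at most $w$.

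The following bounds are due to Conley and Miller \cite{CM} and to Weilacher \cite{W}, respectively.

\begin{theorem}\label{th:cm}
Let $G$ be a locally finite Borel graph with $\chi(G)$ finite. Then $\chi_{BM}(G)\le 2\chi(G)-1$. If $G$ is two ended, then $\chi_B(G)\le 2\chi(G)-1$.
\end{theorem}

Answering a question of Kechris and Marks, the main theorem of \cite{W} shows that neither bound can be lowered.

\begin{theorem}\label{th:w}
For each $k\ge3$, some two ended $3(k-1)^2$-regular Borel graph $G$ has $\chi(G)=k$ and $\chi_{BM}(G)=\chi_B(G)=2k-1$.
\end{theorem}

The example is built from the product $K_k\times K_k$, which Schmerl \cite{S} had used for the same purpose in computable combinatorics (see \cite{QW}). It contains $k$-cliques, has width at most $k^2$, and has on the order of $k^2$ edges per vertex. We know of no sparser example in the literature.

Call a graph \textit{$d$-sparse} if every finite set $K$ spans at most $d|K|$ edges, and \textit{$d$-degenerate} if every nonempty finite subgraph has a vertex of degree at most $d$. A $d$-degenerate graph is $d$-sparse, and so is a graph generated by $d$ functions. The graph of Theorem \ref{th:w} is $d$-sparse only for $d\ge\frac32(k-1)^2$.

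\begin{prob}\label{prob:sparse}
For which $d$ is there a $d$-sparse locally finite Borel graph with $\chi=k$ and $\chi_{BM}=2k-1$? Can it have large girth?
\end{prob}

Our main theorem replaces the quadratic density by a linear one and removes all short cycles.

\begin{theorem}\label{th:main}
Let $k,g\ge3$. There is a two ended Borel graph $G$ of bounded degree and girth at least $g$ which is $(2k-2)$-degenerate, is generated by $2k-2$ Borel functions, and satisfies
\[
\chi(G)=k,\qquad \chi_{BM}(G)=\chi_B(G)=2k-1.
\]
\end{theorem}

The next result shows that $2k-2$ cannot be replaced by less than $k-1$, and that for triangle-free graphs it cannot be replaced by less than $(2-o(1))k$.

\begin{theorem}\label{th:sparseupper}
Let $d\ge2$ be an integer and $G$ a $d$-sparse locally finite Borel graph.
\begin{enumerate}[(a)]
\item $\chi_{BM}(G)\le 2d+1$.
\item If $G$ is triangle-free, then $\chi_{BM}(G)\le d+O(d/\sqrt{\log d})$.
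\end{enumerate}
\end{theorem}

For graphs generated by $d$ Borel functions, the bound $2d+1$ was recently proved for measurable colorings by Pelayo G\'omez \cite{PG}, and for Borel colorings in bounded degree by Chen \cite{C}. Part (b) is the part that matches Theorem \ref{th:main}. It is a Baire measurable form of a theorem of Kostochka and Stiebitz \cite{KS} on finite graphs. Applying Theorem \ref{th:main} with $\min(k,\lfloor d/2\rfloor+1)$ in place of $k$, we get an asymptotic answer to Problem \ref{prob:sparse} for every girth above three.

\begin{corollary}\label{cor:sparse}
Let $k\ge3$ and $d,g\ge4$. The largest value of $\chi_{BM}$ among $d$-sparse locally finite Borel graphs with $\chi\le k$ and girth at least $g$ lies between
\[
\min(2k-1,\,d)\qquad\text{and}\qquad \min\bigl(2k-1,\ d+O(d/\sqrt{\log d})\bigr).
\]
\end{corollary}

The graphs of Theorem \ref{th:main} have some vertices of very large degree, so the following question is a separate one.

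\begin{prob}\label{prob:degree}
How large can $\chi_{BM}$ be for a Borel graph with $\chi\le k$ and maximum degree at most $\Delta$?
\end{prob}

A \textit{marked group} is a group $\Gamma$ with a finite symmetric generating set $S$ omitting the identity. Its \textit{shift graph} has as vertices the points of the free part $F(2^\Gamma)$ of the shift action, with $x$ joined to $s\cdot x$ for $s\in S$. The graphs in \cite{W} are shift graphs, and we can lower their degree within this class. Giving up a few colors lowers it much further.

\begin{theorem}\label{th:degree}
Let $k\ge3$.
\begin{enumerate}[(a)]
\item There is a marked group whose shift graph is two ended, is $(k-1)(2k-1)$-regular, and has $\chi=k$ and $\chi_{BM}=\chi_B=2k-1$.
\item For each integer $1\le s\le k/2$ there is a two ended Borel graph of maximum degree at most $40\frac{k^2}{s}\ln\frac{ek}{s}$ with $\chi=k$ and $\chi_{BM}\ge 2k-2s+1$.
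\end{enumerate}
All of these graphs have width at most $k^2$.
\end{theorem}

In particular, for fixed $\varepsilon>0$ and large $k$, degree $O(\varepsilon^{-1}\log(1/\varepsilon)\,k)$ suffices for $\chi_{BM}\ge(2-\varepsilon)k$. In the other direction, we improve Theorem \ref{th:cm} when the degree is small.

\begin{theorem}\label{th:degreeupper}
Let $G$ be a Borel graph with $\chi(G)\le k$ and maximum degree at most $\Delta$, where $k\le\Delta\le k^2$. Put $L=k^2/\Delta$.
\begin{enumerate}[(a)]
\item If $G$ is two ended of width at most $\lambda k^2$, where $\lambda\ge2$, then
\[
\chi_B(G)\le 2k-\frac{c_0L}{\log^6(\lambda L)}
\]
for an absolute constant $c_0>0$.
\item If $\varepsilon>0$, $\Delta\le(1-\varepsilon)k\log_2k$, and $k$ is large in terms of $\varepsilon$, then $\chi_{BM}(G)\le 2k-2$.
\end{enumerate}
\end{theorem}

For $\Delta<k$ one has $\chi_B(G)\le\Delta+1\le k$ by \cite{KST}. Comparing the last two theorems, with $s=\lceil 40L\ln(ek)\rceil$ for the second assertion below, gives the following.

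\begin{corollary}\label{cor:degree}
Fix $C\ge2$. Among two ended Borel graphs of width at most $Ck^2$ with $\chi=k$ and $\chi_{BM}=2k-1$, the least maximum degree is $\Theta(k^2)$. For $k\le\Delta\le k^2$, among two ended Borel graphs of width at most $k^C$ with $\chi\le k$ and maximum degree at most $\Delta$, the largest value of $\chi_{BM}$ lies between
\[
2k-O\Bigl(\frac{k^2\log k}{\Delta}\Bigr)\qquad\text{and}\qquad 2k-\Omega\Bigl(\frac{k^2}{\Delta\log^6k}\Bigr).
\]
\end{corollary}

We have not been able to remove the hypothesis on the width. Without it, our results only place the least maximum degree of a graph with $\chi=k$ and $\chi_{BM}=2k-1$ between $(1-o(1))k\log_2k$ and $(k-1)(2k-1)$.

Sections \ref{sec:sparse} and \ref{sec:degree} prove the upper bounds, Theorems \ref{th:sparseupper} and \ref{th:degreeupper}. Section \ref{sec:construction} builds the graphs of Theorems \ref{th:main} and \ref{th:degree}. Section \ref{sec:measure} treats measurable colorings.

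\section{Graphs With Few Edges}\label{sec:sparse}

The proof of Theorem \ref{th:sparseupper} colors one widely spaced set of vertices at a time, always keeping the partial coloring extendable. Marks and Unger \cite{MU} construct matchings in this way. The linear bound on obstructions which makes it work for colorings is the hyperbolicity of Postle and Thomas \cite{PT}; compare also Bernshteyn \cite{B}.

We use Lemma 3.1 of \cite{MU}. It says that for a locally finite Borel graph $G$ and any integers $r_1,r_2,\dots$, there are Borel sets $A_1,A_2,\dots$ whose union is comeager and $G$-invariant, such that distinct points of $A_n$ are at distance greater than $r_n$.

\begin{lemma}\label{lem:extension}
Let $G$ be a locally finite Borel graph and $q,C$ positive integers. Suppose that for all finite sets $P\subset K$ with $|K|>C|P|$, there is a nonempty $S\subset K\setminus P$ such that every $q$-coloring of $G\res(K\setminus S)$ extends to $G\res K$. Then $\chi_{BM}(G)\le q$.
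\end{lemma}

\begin{proof}
Let $\varphi$ be a partial function from the vertices to $[q]$. An \textit{obstruction} for $\varphi$ is a minimal finite set $K$ such that no $q$-coloring of $G\res K$ agrees with $\varphi$ on $K\cap\dom\varphi$. By compactness, $\varphi$ extends to a $q$-coloring of $G$ if and only if it has no obstruction. Obstructions are nonempty and connected, and minimality together with the hypothesis gives
\begin{equation}\label{eq:linear}
|K|\le C\,|K\cap\dom\varphi|.
\end{equation}
In particular the empty function has no obstruction, so $\chi(G)\le q$.

Take sets $A_n$ as above for $r_n=2^{n+2}C$. A finite connected set $K$ has at most $1+2|K|/r_n$ points in $A_n$. Indeed, if it has two or more, the balls of radius $r_n/2$ around them in $G\res K$ are disjoint and have at least $r_n/2$ points each. So if $\dom\varphi\subset A_1\cup\dots\cup A_n$ and $K$ is an obstruction, then \eqref{eq:linear} gives
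\[
|K|\le Cn+|K|\sum_{i\le n}\frac{2C}{r_i}\le Cn+\frac{|K|}{2}.
\]
Hence $|K|\le 2Cn\le r_n$, and $K$ contains at most one point of $A_n$.

We now define increasing Borel functions $\varphi_n$ on $A_1\cup\dots\cup A_n$ with no obstructions, starting from $\varphi_0=\emptyset$. For $x\in A_n\setminus\dom\varphi_{n-1}$, let $\varphi_n(x)$ be the least color $\alpha$ such that $\varphi_{n-1}\cup\{(x,\alpha)\}$ has no obstruction. Such a color exists because $\varphi_{n-1}$ extends to $G$. The choice is Borel because it depends on a ball of bounded radius around $x$. An obstruction for $\varphi_n$ would contain at most one new point, and so would obstruct $\varphi_{n-1}$ or one of these one-point extensions. Thus there is none.

The union of the $\varphi_n$ is a Borel $q$-coloring of an invariant comeager set. Color the remaining components with $q$ colors arbitrarily.
\end{proof}

We also need Johansson's theorem in its list form (see \cite{Mo}). There is a constant $J$ such that for $D\ge2$, every finite triangle-free graph of maximum degree at most $D$ can be colored from any lists of size at least $JD/\ln D$. The count in part (b) below follows the idea of \cite{KS}.

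\begin{proof}[Proof of Theorem \ref{th:sparseupper}]
(a) Apply Lemma \ref{lem:extension} with $q=C=2d+1$. If every vertex of $K\setminus P$ has at least $2d+1$ neighbors in $K$, then $(2d+1)(|K|-|P|)\le 2d|K|$, that is, $|K|\le C|P|$. Otherwise let $S$ consist of one vertex of $K\setminus P$ with at most $2d$ neighbors in $K$.

(b) By (a) we may assume that $d$ is large enough for $\varepsilon=\sqrt{8J/\ln d}$ to be at most $1$. Put
\[
q=\lceil(1+2\varepsilon)d\rceil,\qquad C=\lceil4/\varepsilon\rceil,\qquad D=8d/\varepsilon,
\]
and let $P\subset K$ with $|K|>C|P|$. Let $Z_0$ consist of $P$ and all vertices of $K$ with more than $D$ neighbors in $K$. Then
\[
|Z_0|\le|P|+\frac{2d|K|}{D}<\frac{\varepsilon|K|}{2}.
\]
Enlarge $Z_0$ one vertex at a time, adding any vertex of $K$ which has more than $(1+\varepsilon)d$ neighbors in the current set. Let $Z$ be the final set. If $Z=K$, counting edges gives $d|K|\ge(1+\varepsilon)d(|K|-|Z_0|)$. Then $|Z_0|\ge\varepsilon|K|/(1+\varepsilon)\ge\varepsilon|K|/2$, a contradiction.

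So $S=K\setminus Z$ is nonempty, and $G\res S$ has maximum degree at most $D$. Any $q$-coloring of $G\res Z$ leaves each vertex of $S$ at least
\[
q-(1+\varepsilon)d\ \ge\ \varepsilon d\ =\ \frac{JD}{\ln d}\ \ge\ \frac{JD}{\ln D}
\]
available colors. By Johansson's theorem it extends to $K$, and Lemma \ref{lem:extension} applies.
\end{proof}

\section{Graphs of Small Degree}\label{sec:degree}

As with Theorem \ref{th:cm}, the task in Theorem \ref{th:degreeupper} is to pass from one $k$-coloring $\rho$ to another $k$-coloring $\gamma$. We call the sets $\rho^{-1}(i)$ \textit{rows}, the sets $\gamma^{-1}(j)$ \textit{columns}, and both kinds of sets \textit{lines}. Lines are independent.

Our first lemma makes the passage across a single dividing set. The random independent sets in its proof are a standard device for graphs with few colors in each neighborhood; compare \cite{KPS}.

\begin{lemma}\label{lem:cut}
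Let $k,\Delta,L,\lambda$ be as in Theorem \ref{th:degreeupper}, put $\nu=\lceil\log_2(8\lambda L^2)\rceil$, and suppose $L\ge16\nu^6$. There is an integer $q$ with $k<q\le 2k-L/(64\nu^3)$ for which the following holds.

Let $\rho,\gamma$ be $k$-colorings of a graph with at most $\lambda k^2$ vertices and maximum degree at most $\Delta$. Then there are injections $\alpha,\beta:[k]\to[q]$ and a $q$-coloring $f$ such that, for all $i$ and $j$, the color $\alpha(i)$ is used by $f$ only in row $i$, and the color $\beta(j)$ only in column $j$.
\end{lemma}

\begin{proof}
Put
\[
b=\lfloor\sqrt L\rfloor,\qquad t=\lfloor b/(4\nu^3)\rfloor,\qquad m=tb,\qquad h=2t^2\nu^3,\qquad q=2k-m+h.
\]
Then $t\ge1$, $m\le L\le k$, $h\le m/2$ and $m\ge L/(32\nu^3)$. So $q$ lies in the stated range. Write $N=\lambda L^2$, so that $2^\nu\ge8N$.

Choose disjoint $b$-element sets $I_1,\dots,I_t\subset[k]$ uniformly at random, and choose $J_1,\dots,J_t$ independently in the same way. Let $I$ and $J$ be their unions. Let $U_{ij}$ be the set of $v$ with $\rho(v)\in I_i$ and $\gamma(v)\in J_j$, and let $U=\bigcup U_{ij}$. The expected size of $U$ is at most $\lambda m^2\le N$.

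Call $v\in U_{ij}$ \textit{bad} if it has $\nu$ neighbors in $U_{ij}$ no two of which share a line. No neighbor shares a line with $v$. So, conditional on $v\in U_{ij}$, the probability that $v$ is bad is at most
\[
\binom{\Delta}{\nu}\Bigl(\frac bk\Bigr)^{2\nu}\le\frac1{\nu!}\le2^{1-\nu}\le\frac1{4N}.
\]
The expected number of bad vertices is therefore at most $1/4$. By Markov's inequality we can fix a choice with no bad vertices and $|U|\le2N$.

We claim that each $U_{ij}$ is $2\nu^3$-colorable. By K\H{o}nig's theorem, the neighbors in $U_{ij}$ of a vertex $v\in U_{ij}$ are covered by a family $\mathcal L_v$ of fewer than $\nu$ lines, none of which contains $v$. Mark each line independently with probability $1/\nu$. Select $v$ if both of its own lines are marked and no line of $\mathcal L_v$ is. The selected set is independent, and it contains a given $v$ with probability at least
\[
\nu^{-2}(1-1/\nu)^{\nu-1}\ge\frac1{e\nu^2}.
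\]
In $2\nu^3$ independent trials, $v$ is always missed with probability at most $e^{-2\nu/e}<2^{-\nu}$. Since $|U_{ij}|\le2N<2^\nu$, some outcome covers $U_{ij}$. This proves the claim, and so $U$ is $h$-colorable.

Split $[q]$ into colors $r_i$ for $i\notin I$, colors $c_j$ for $j\notin J$, a set $E$ of $m$ colors, and $h$ further colors. Put $\alpha(i)=r_i$ for $i\notin I$ and $\beta(j)=c_j$ for $j\notin J$. Let $\alpha$ map $I$ onto $E$, and let $\beta$ map $J$ onto $E$. Define $f(v)=c_{\gamma(v)}$ if $\gamma(v)\notin J$, and $f(v)=r_{\rho(v)}$ if $\gamma(v)\in J$ and $\rho(v)\notin I$. Color $U$ with the $h$ further colors. Since $f$ never uses $E$, it has the required property.
\end{proof}

The next proof uses Miller's method \cite{M09} for arranging dividing sets along a line, as does \cite{W}.

\begin{proof}[Proof of Theorem \ref{th:degreeupper}(a)]
We show that $\chi_B(G)\le2k-L/(64\nu^6)$, which suffices because $\nu=O(\log(\lambda L))$. If $L<16\nu^6$ this follows from Theorem \ref{th:cm}. Otherwise let $q$ be as in Lemma \ref{lem:cut}. Every choice below is made from a finite set attached to a finite set of vertices, and so can be made in a Borel way.

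Consider the finite connected sets which contain a dividing set of size at most $\lambda k^2$. Every component has one. By \cite[Lemma 7.3]{KMi} there is a maximal Borel family $\Psi$ of them with pairwise distances greater than $4k+4$. For $S\in\Psi$, choose a dividing set $Z_S\subset S$ of size at most $\lambda k^2$. Split the rest of the component into two \textit{sides}, namely the two infinite components left by $Z_S$, with all the finite ones added to one of them.

Fix a component of $G$ and name its ends $-$ and $+$. The names serve only for exposition. Let $S,T$ be distinct members of $\Psi$ in this component. The set $T$ lies in an infinite component of the complement of $Z_S$, since otherwise $Z_T$ would not be dividing. If $T$ is on the $+$ side of $Z_S$, then the union of $S$ with the $-$ side of $Z_S$ is connected and misses $T$, so it lies on the $-$ side of $Z_T$. The same holds with the signs exchanged. Hence ``$T$ is on the $+$ side of $Z_S$'' is a linear order. Its intervals are finite, because every member between $S$ and $T$ meets a fixed path from $S$ to $T$.

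On the components where this order has an endpoint, we can select a nonempty finite set from each component in a Borel way. As usual, K\H{o}nig's lemma then gives a Borel $k$-coloring there.

On any other component, list the chosen dividing sets in order as $Z_n$, $n\in\Z$. Let the \textit{gap} $D_n$ be the intersection of the $+$ side of $Z_n$ with the $-$ side of $Z_{n+1}$. The sets $Z_n$ and $D_n$ partition the component. Each $D_n$ is finite, since there are only two ends, and edges leave it only for $Z_n\cup Z_{n+1}$.

Choose a $k$-coloring $\rho_n$ of $Z_n\cup D_n\cup Z_{n+1}$ for each gap. Apply Lemma \ref{lem:cut} to $G\res Z_n$ and the colorings $\rho_{n-1},\rho_n$, in either order. This gives a $q$-coloring of $Z_n$ and one injection $[k]\to[q]$ for each of the two adjacent gaps.

It remains to color a gap $D_n$. Let $\alpha_1$ be the injection it receives from $Z_n$. Since $q>k$, there are injections $\alpha_1,\dots,\alpha_{2k+1}$, ending with the inclusion $[k]\subset[q]$, each obtained from the previous one by moving at most one value to an unused color. To see this, for $i=1,\dots,k$ in turn, first vacate the color $i$ and then send $i$ to it. Give a vertex $v\in D_n$ at distance $j\le2k+1$ from $Z_n$ the color $\alpha_j(\rho_n(v))$. Do the same near $Z_{n+1}$, and use $\rho_n$ on the rest of $D_n$.

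Adjacent vertices of $D_n$ get different colors, because $\alpha_j(i)=\alpha_{j'}(i')$ with $|j-j'|\le1$ forces $i=i'$. The edges from $D_n$ to $Z_n\cup Z_{n+1}$ are properly colored by the conclusion of Lemma \ref{lem:cut}.
\end{proof}

Call two colorings $f,f'$ of a graph \textit{compatible} if $f^{-1}(\alpha)\cup f'^{-1}(\alpha)$ is independent for every color $\alpha$. For part (b) we use the colors $r_1,\dots,r_{k-1},c_1,\dots,c_{k-1}$. Put $\alpha(i)=r_i$ and $\beta(i)=c_i$ for $i<k$, and put $\alpha(k)=c_1$ and $\beta(k)=r_1$.

\begin{lemma}\label{lem:lll}
Let $\varepsilon>0$ and let $k$ be large. Let $\rho,\gamma$ be $k$-colorings of a finite graph of maximum degree $\Delta\le(1-\varepsilon)k\log_2k$. Then there are $(2k-2)$-colorings $f_1,\dots,f_6$, with $f_1=\alpha\circ\rho$ and $f_6=\beta\circ\gamma$, such that consecutive ones are compatible.
\end{lemma}

\begin{proof}
Call a vertex \textit{special} if it is in both row $k$ and column $k$. Give the other vertices of row $k$ type C, and the other vertices of column $k$ type R. Give each remaining vertex one of the two types, uniformly and independently. All neighbors of special vertices have random types.

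We want, for each special $v$, an index $i(v)<k$ such that all neighbors of $v$ in row $i(v)$ have type C. We also want an index $j(v)<k$ such that all its neighbors in column $j(v)$ have type R. If $v$ has $a_i$ neighbors in row $i$, then by convexity the probability that $i(v)$ does not exist is
\[
\prod_{i<k}(1-2^{-a_i})\le\exp\bigl(-(k-1)2^{-\Delta/(k-1)}\bigr)\le\exp(-k^{\varepsilon/2}).
\]
The same holds for $j(v)$. The failure event at $v$ shares variables with at most $\Delta^2$ others. The Lov\'asz Local Lemma \cite{EL} therefore gives types for which all the indices exist.

Define $f_2,\dots,f_5$ on a nonspecial vertex $u$ and a special vertex $v$ as follows.
\[
\begin{array}{c|l|l}
 & \text{color of }u & \text{color of }v\\ \hline
f_2 & r_{\rho(u)}\text{ if }\rho(u)<k,\text{ else }c_{\gamma(u)} & c_{j(v)}\\
f_3 & r_{\rho(u)}\text{ for type R},\ c_{\gamma(u)}\text{ for type C} & c_{j(v)}\\
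f_4 & r_{\rho(u)}\text{ for type R},\ c_{\gamma(u)}\text{ for type C} & r_{i(v)}\\
f_5 & c_{\gamma(u)}\text{ if }\gamma(u)<k,\text{ else }r_{\rho(u)} & r_{i(v)}
\end{array}
\]
In $f_1,f_2,f_3$, the color $r_i$ occurs only in row $i$. In $f_1,f_2$, the color $c_j$ occurs only in row $k$. In $f_2,f_3,f_4$, it occurs only on type C vertices of column $j$ and on special vertices with $j(v)=j$, and these form an independent set. The symmetric statements, with rows and columns exchanged and the order of the colorings reversed, cover the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degreeupper}(b)]
By \cite[Theorem 4.8(b)]{CJMST}, after discarding an invariant meager set we can partition the vertices into Borel sets $U_0,U_1$ with the following property: joining points of $U_i$ at distance at most $20$ gives a graph with finite components, for $i=0,1$.

Let $\delta(x)$ be the distance from $x$ to $U_0$. The sets $\{\delta\le6\}$ and $\{\delta\ge1\}=U_1$ induce graphs with finite components. So they have Borel $k$-colorings $\rho$ and $\gamma$, respectively. Apply Lemma \ref{lem:lll} to each of the finite components of $\{1\le\delta\le6\}$, and color $x$ there by $f_{\delta(x)}(x)$. Use $\alpha\circ\rho$ where $\delta=0$ and $\beta\circ\gamma$ where $\delta>6$. This is a Borel $(2k-2)$-coloring. Color the discarded components arbitrarily with $k$ of these colors.
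\end{proof}

\section{The Constructions}\label{sec:construction}

Fix $k\ge3$. Let $H=K_k\times K_k$ be the graph on the \textit{cells} $\Z_k\times\Z_k$ in which two cells are adjacent when they differ in both coordinates. Every independent set of $H$ lies in a line, that is, in a row or a column of this grid.

Call a set $B$ of cells \textit{$s$-dense} if it meets $X\times Y$ whenever $|X|=|Y|=s$. The whole grid is $1$-dense. For $s=1$, the next lemma is a form of the distinction between horizontal and vertical colorings in \cite{W}.

\begin{lemma}\label{lem:sign}
Let $B$ be $s$-dense. One can assign a sign $o(c)\in\{\pm1\}$ to every $(2k-2s)$-coloring $c$ of $H\res B$ so that:
\begin{enumerate}[(i)]
\item compatible colorings have the same sign;
\item $o(c\circ\sigma)=-o(c)$ for every automorphism $\sigma$ of $H$ which preserves $B$ and exchanges rows with columns.
\end{enumerate}
\end{lemma}

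\begin{proof}
For each color choose a line containing its color class. Let $x$ be the number of rows never chosen, and $y$ the number of columns never chosen. Then $x+y\ge2s$. No cell of $B$ lies in both an unchosen row and an unchosen column, so $\min(x,y)\le s-1$. Hence $|x-y|\ge2$.

Changing the line of a single color changes $x-y$ by at most $2$, and so cannot change its sign. This sign therefore depends only on $c$, and we call it $o(c)$. Compatible colorings admit a common choice of lines, which gives (i). Property (ii) is immediate.
\end{proof}

As in \cite{W}, a definable coloring will produce a sign which alternates along orbits. This is ruled out by the following standard fact.

\begin{lemma}\label{lem:parity}
Let $\tau$ be a homeomorphism of a nonempty Polish space such that $\tau^2$ is topologically transitive. No Baire measurable function $o$ into $\{\pm1\}$ satisfies $o\circ\tau=-o$.
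\end{lemma}

\begin{proof}
The set $o^{-1}(1)$ would be $\tau^2$-invariant, hence meager or comeager \cite[Theorem 8.46]{K95}. But $\tau$ would map it onto its complement.
\end{proof}

We begin with the marked group. The group in \cite{W} consists of a sequence of disjoint copies of $H$. We save edges by letting consecutive copies share all but one diagonal.

\begin{proof}[Proof of Theorem \ref{th:degree}(a)]
Let
\[
\Gamma=\langle u,\sigma\mid u^k=1,\ \sigma u\sigma^{-1}=u^{-1}\rangle=\Z_k\rtimes\Z.
\]
It acts on $H$ by $u(i,j)=(i+1,j+1)$ and $\sigma(i,j)=(-j,-i-1)$. For $\gamma=u^a\sigma^n$ put $t(\gamma)=n$ and $p(\gamma)=\gamma(0,0)$. The quantity $i-j$ is preserved by $u$ and increased by one by $\sigma$. So $p$ maps $t^{-1}(n)$ bijectively onto the diagonal $i-j\equiv n$.

Let $S$ be the set of $\gamma$ such that $|t(\gamma)|\le k$ and $p(\gamma)$ is adjacent to $(0,0)$. This set is symmetric and omits the identity. Of the $(k-1)^2$ neighbors of $(0,0)$, the $k-1$ on the main diagonal have three preimages in $S$, and the others have two. Thus
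\[
|S|=2(k-1)^2+(k-1)=(k-1)(2k-1).
\]

In the right Cayley graph, $\gamma$ and $\gamma'$ are adjacent exactly when $|t(\gamma)-t(\gamma')|\le k$ and $p(\gamma),p(\gamma')$ are adjacent. So $p$ is a homomorphism to $H$, and it is an isomorphism on each window
\[
W_n=t^{-1}(\{n,\dots,n+k-1\}).
\]
Since $H$ is connected and consecutive windows overlap, $S$ generates $\Gamma$. The Cayley graph has two ends and chromatic number $k$, and it is divided by $W_0$, which has $k^2$ elements. For $x\in F(2^\Gamma)$, the map $\gamma\mapsto\gamma^{-1}\cdot x$ identifies it with the component of $x$ in the shift graph.

Suppose $c$ is a Baire measurable $(2k-2)$-coloring of the shift graph. Define colorings $c_{x,n}$ of $H$ by $c_{x,n}(p(\gamma))=c(\gamma^{-1}\cdot x)$ for $\gamma\in W_n$. The values of $t$ on $W_0\cup W_1$ differ by at most $k$, so $c_{x,0}$ and $c_{x,1}$ are compatible. Since $\sigma W_0=W_1$, we also have $c_{\sigma^{-1}\cdot x,0}=c_{x,1}\circ\sigma$.

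By Lemma \ref{lem:sign}, the Baire measurable function $x\mapsto o(c_{x,0})$ changes sign under $\sigma$. As $\sigma^2$ has infinite order, it acts topologically transitively on $F(2^\Gamma)$. This contradicts Lemma \ref{lem:parity}. Theorem \ref{th:cm} supplies the matching upper bound.
\end{proof}

For the remaining constructions, let $\Omega=\Z_3\times\R/\Z$ and $\tau(i,x)=(i+1,x+\sqrt2)$. Every orbit of $\tau^2$ is dense. Write $a^T$ for the transpose of a cell $a$. Let $B$ be a set of cells which contains the main diagonal and is closed under transposition. Define a Borel graph $G_B$ on $B\times\Omega$ by joining $(a,\omega)$ to both $(b,\omega)$ and $(b^T,\tau\omega)$ whenever $a,b\in B$ are adjacent in $H$.

\begin{prop}\label{prop:GB}
The graph $G_B$ is two ended, with width at most $|B|$, maximum degree at most $3|B|$, and chromatic number $k$. If $B$ is $s$-dense, then $\chi_{BM}(G_B)\ge2k-2s+1$.
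\end{prop}

\begin{proof}
Restrict $G_B$ to $B\times\{\tau^n\omega:n\in\Z\}$ and transpose the cells at odd $n$. The result is the graph on $B\times\Z$ in which $(a,n)$ and $(b,n')$ are adjacent when $a,b$ are adjacent and $|n-n'|\le1$. The main diagonal is a $k$-clique, and every cell has a neighbor on it. The first sentence follows.

Let $c$ be a Baire measurable $(2k-2s)$-coloring, and put $c_\omega=c(\cdot,\omega)$. Then $c_\omega$ is compatible with $a\mapsto c_{\tau\omega}(a^T)$. By Lemma \ref{lem:sign} we get $o(c_{\tau\omega})=-o(c_\omega)$, contrary to Lemma \ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degree}(b)]
Let $p=\frac3s\ln\frac{ek}{s}$. If $p\ge1$, let $B_0$ be the whole grid. Otherwise put each cell in $B_0$ independently with probability $p$. Then $B_0$ fails to be $s$-dense with probability at most
\[
\binom ks^2e^{-ps^2}\le\Bigl(\frac{ek}{s}\Bigr)^{-s}<\frac12,
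\]
and $|B_0|>2pk^2$ with probability at most $1/2$. In either case there is an $s$-dense $B_0$ with $|B_0|\le2pk^2$.

Let $B$ be the union of $B_0$, its transpose, and the main diagonal. Then $|B|\le4pk^2+k\le13\frac{k^2}{s}\ln\frac{ek}{s}$, and Proposition \ref{prop:GB} applies.
\end{proof}

To prove Theorem \ref{th:main}, we replace each vertex of $G_B$ by a large finite set. The following lemma combines the degenerate constructions of Descartes and Zykov (see \cite{KN}) with the random method behind the sparse incomparability lemma \cite{NR}. The key observation is that the neighbors of a vertex show at most $q$ colors, so $q$ edges are enough to see them all.

\begin{lemma}\label{lem:fibers}
Let $Q_0$ be a graph on $[N]$, and let $q,g$ be positive integers. There are a finite graph $Q$, a homomorphism $\pi:Q\to Q_0$ with nonempty fibers $V_a=\pi^{-1}(a)$, and numbers $\delta_a\in(0,1]$ such that:
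\begin{enumerate}[(i)]
\item $Q$ has girth at least $g$.
\item Each vertex of $V_a$ has at most $q$ neighbors in $\bigcup_{b<a}V_b$.
\item Let $I$ be a set of at most $q$ neighbors of $a$, all less than $a$. For $b\in I$ let $A_b\subset V_b$ satisfy $|A_b|\ge\delta_b|V_b|$. Then at least $q\delta_a|V_a|$ vertices of $V_a$ have a neighbor in every $A_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose constants by recursion on $a$. Let $\eta_a=\min_{b<a}\delta_b^{\,q}$, with $\eta_1=1$. Choose an integer $K_a$ with
\[
\eta_aK_a/8\ \ge\ 1+\sum_{b<a}M_b.
\]
Let $M_a$ be $K_a$ times the number of sets $I$ as in (iii), including the empty set. Put $\delta_a=\eta_aK_a/(4qM_a)$.

Let $n$ be large. Let $V_a$ be a disjoint union of sets $V_{a,I}$ of size $K_an$, one for each $I$, so that $|V_a|=M_an$. Join each $v\in V_{a,I}$ to one uniformly random vertex of $V_b$ for each $b\in I$, making all choices independently. Then (ii) holds.

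Fix $a$, $I$ and sets $A_b$ as in (iii). The number of $v\in V_{a,I}$ with a neighbor in every $A_b$ is binomial with mean at least $\eta_aK_an$. By the Chernoff bound, it is less than $\eta_aK_an/2$ with probability at most $e^{-\eta_aK_an/8}$. There are at most $2^{n\sum_{b<a}M_b}$ choices of the sets $A_b$. So with probability tending to $1$, all these numbers are at least $\eta_aK_an/2$.

There are $O(n)$ vertices, and any $\ell$ given edges are all present with probability at most $n^{-\ell}$. The expected number of cycles of length less than $g$ is therefore $O(1)$. Fix an outcome which satisfies the bounds of the previous paragraph and has at most $\sqrt n$ such cycles, and delete one edge from each of them. Now (i) holds. Each count has dropped by at most $\sqrt n$, so it is still at least $\eta_aK_an/4=q\delta_a|V_a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q=2k-2$ and let $B$ be the whole grid. Forgetting the coordinate in $\R/\Z$ maps $G_B$ onto a finite graph $Q_0$ with vertex set $B\times\Z_3$, which we identify with some $[N]$. Each oriented edge $(a,b)$ of $Q_0$ has a displacement $\theta(a,b)=-\theta(b,a)\in\{0,\pm\sqrt2\}$ such that the edges of $G_B$ are exactly those joining $(a,x)$ to $(b,x+\theta(a,b))$.

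Take $Q$ and $\pi$ from Lemma \ref{lem:fibers}. Define a Borel graph $G$ on $V(Q)\times\R/\Z$ by joining $(v,x)$ to $(w,x+\theta(\pi v,\pi w))$ for each edge $vw$ of $Q$. The projection $G\to Q$ is a homomorphism which is bijective on the neighborhood of each vertex. So $G$ has bounded degree and girth at least $g$. Orient each edge towards the end with the smaller value of $\pi$. This orientation is Borel and acyclic, with out-degrees at most $q$. Hence $G$ is $q$-degenerate and is generated by $q$ Borel functions. The map $(v,x)\mapsto(\pi v,x)$ is a homomorphism to $G_B$, so $\chi(G)\le k$.

Suppose $c$ is a Baire measurable $q$-coloring of $G$. We define a $q$-coloring $f$ of $G_B$ by recursion on $a$. Let $f(a,x)$ be the least color which
\begin{itemize}
\item is used by $c$ on at least $\delta_a|V_a|$ points of $V_a\times\{x\}$, and
\item differs from $f(b,x+\theta(a,b))$ for every neighbor $b<a$ of $a$.
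\end{itemize}
We check that such a color exists. The second condition excludes at most $q$ colors. Choose one neighbor $b$ responsible for each of them, and let $I$ be the set of these neighbors. For $b\in I$ put
\[
A_b=\{w\in V_b:\ c(w,x+\theta(a,b))=f(b,x+\theta(a,b))\}.
\]
Then $|A_b|\ge\delta_b|V_b|$ by the first condition at $b$. By Lemma \ref{lem:fibers}(iii), at least $q\delta_a|V_a|$ points of $V_a\times\{x\}$ have neighbors of all the excluded colors. These points receive colors which are not excluded, and some one color occurs on at least $\delta_a|V_a|$ of them.

The value $f(a,x)$ is determined by the values of $c$ at finitely many fixed translates of $x$. So $f$ is a Baire measurable $q$-coloring of $G_B$, contrary to Proposition \ref{prop:GB} with $s=1$. Thus $\chi_{BM}(G)\ge2k-1$.

Finally, consider a component of $Q$. The total displacements of its closed walks form a subgroup of $\sqrt2\,\Z$. If this subgroup is trivial, the components of $G$ above it are finite. Otherwise they are infinite cyclic covers of a finite graph, and so have two ends. The finite components form a clopen set with a Borel $k$-coloring, so we may delete them and keep $\chi_{BM}\ge2k-1$. The remaining graph is two ended. Theorem \ref{th:cm} now gives both $\chi=k$ and $\chi_{BM}=\chi_B=2k-1$.
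\end{proof}

\section{Measure Chromatic Numbers}\label{sec:measure}

For a Borel probability measure $\mu$ on the vertices, let $\chi_\mu(G)$ be the least number of colors in a $\mu$-measurable coloring. Let $\chi_M(G)$ be the supremum of $\chi_\mu(G)$ over all $\mu$, so that $\chi_M\le\chi_B$. Two ended graphs are hyperfinite \cite{M09}, and Conley and Miller \cite{CM} proved $\chi_M\le2\chi-1$ for hyperfinite locally finite graphs. Our examples attain this bound too.

\begin{prop}\label{prop:measure}
The graphs of Theorems \ref{th:main} and \ref{th:degree}(a) have $\chi_M=2k-1$. Those of Theorem \ref{th:degree}(b) have $\chi_M\ge2k-2s+1$.
\end{prop}

\begin{proof}
Use the coin-flipping measure on $F(2^\Gamma)$, Haar measure on $\Omega$ and $\R/\Z$, and the uniform measure on finite factors. The maps $\sigma$ and $\tau$ preserve these measures, and their squares are ergodic. A measurable function with $o\circ\tau=-o$ would give a $\tau^2$-invariant set of measure $1/2$, and likewise for $\sigma$. So Lemma \ref{lem:parity} holds for measurable functions in both cases.

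Each function derived from a coloring in Section \ref{sec:construction} depends on finitely many measure preserving translates of that coloring, and so is measurable if the coloring is. The lower bounds follow as before, and the upper bounds follow from $\chi_M\le\chi_B$.
\end{proof}

Since Theorem \ref{th:degreeupper}(a) produces Borel colorings, Corollary \ref{cor:degree} also holds with $\chi_M$ or $\chi_B$ in place of $\chi_{BM}$. Our proof of Theorem \ref{th:sparseupper} is specific to Baire category, and we do not claim a measurable version of part (b).

\end{document}
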